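\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\SS{\mathbb S}
\def\HH{\mathcal H}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\K{\mathcal K}
\def\EE{\mathbf E}
\def\nn{\mathbf n}
\def\e{\varepsilon}
\def\de{\delta}
\def\pa{\partial}
\def\al{\alpha}
\def\Id{{\rm Id}}
\def\dd{{\rm d}}
\def\bd{{\rm bd}\,}
\def\cl{{\rm cl}\,}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Improved convergence for clusters in $\R^n$]{Improved convergence for bubble clusters\\ with simplicial singularities in every dimension}
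\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\E$ be a bounded almost-minimizing cluster in $\R^n$, $n\ge3$, having a simplicial tangent cone at each boundary point. This hypothesis is automatic in $\R^3$, and it holds for all standard multi-bubbles. We prove that any cluster which is almost-minimizing with the same constants, and lies at a small $L^1$-distance $\de$ from $\E$, is the image of $\E$ under a $C^{1,\al}$-diffeomorphism of $\R^n$ at $C^1$-distance $O(\de^{\al/(n+\al)})$ from the identity. The boundaries can also be matched by a map which is almost-normal on every stratum. The main step is an $\e$-regularity theorem at simplicial junctions of any number of chambers, whose range of H\"older exponents is optimal up to the endpoint. In $\R^3$ this range is $\al<\pi/\arccos(-1/3)-1=0.644\ldots$
\end{abstract}

\maketitle
\tableofcontents

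\section{Introduction}

\subsection{Overview}
An improved convergence theorem turns the $L^1$-convergence of almost-minimizing clusters into the $C^1$-convergence of parametrizations of their boundaries, singular points included. Cicalese, Leonardi and Maggi \cite{CLM} proved such a theorem in the plane. Leonardi and Maggi \cite{LM} proved one in $\R^3$, for limit clusters of class $C^{2,1}$ up to the singular set, with an unspecified H\"older exponent and without a rate. Recently Zhang \cite[Lemma 3.1]{Zhang} treated, in every dimension, the case in which the limit is a standard double bubble.

These results depend on a local regularity theory at the junctions. In $\R^3$ it is due to Taylor \cite{Taylor} and David \cite{David}; see also Caselli and Lihn \cite{CL}. In higher dimensions, triple junctions were treated by Simon \cite{SimonCyl}, and quadruple junctions by Colombo, Edelen and Spolaor \cite{CES}, after an announcement by White \cite{White}. To our knowledge, no $\e$-regularity theorem has been available at simplicial junctions of five or more chambers. These occur already in the standard quadruple bubble of $\R^4$.

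Here we prove such a theorem for simplicial junctions of all orders, we identify its H\"older exponent, and we deduce a quantitative improved convergence theorem in $\R^n$.

\subsection{Clusters}
We fix $n\ge3$ and $N\ge1$, and write $B_{x,r}$ for open balls, with $B_r=B_{0,r}$. A {\it partition} is a family $\E=\{\E(i)\}_{i=0}^N$ of possibly empty sets of locally finite perimeter which, up to null sets, are disjoint and cover the domain under consideration. The sets are called chambers, and their indices labels. A {\it cluster} is a partition of $\R^n$ whose chambers have positive volume. It is bounded if $\E(1),\dots,\E(N)$ are. We put $\E(i,j)=\pa^*\E(i)\cap\pa^*\E(j)$, denote by $\nu_{ij}$ the outer unit normal of $\E(i)$ along $\E(i,j)$, and set
\[
P(\E;A)=\sum_{i<j}\HH^{n-1}(A\cap\E(i,j))\,,\qquad
\dd_A(\E,\F)=\frac12\sum_i|A\cap(\E(i)\Delta\F(i))|\,,\qquad \dd=\dd_{\R^n}\,.
\]
We call $\E$ {\it $\Lambda$-minimizing} in a ball $B$ if
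\[
P(\E;B')\le P(\F;B')+\Lambda\,\dd_{B'}(\E,\F)
\]
for every ball $B'\subset\subset B$ and every partition $\F$ with $\E(i)\Delta\F(i)\subset\subset B'$ for all $i$. A cluster is {\it $(\Lambda,r_0)$-minimizing} if this holds in all balls $B$ of radius $r_0$. Isoperimetric clusters have this property for suitable $\Lambda$ and $r_0$; see \cite{Almgren,Maggi}.

We always use the open representatives
\[
\E(i)=\{x:|B_{x,r}\setminus\E(i)|=0\text{ for some }r>0\}\,,
\]
and we let $\pa\E=\bigcup_i\pa\E(i)$. A {\it blow-up} of $\E$ at $x$ is an $L^1_{\rm loc}$-limit of $(\E-x)/r_k$ along some sequence $r_k\to0$.

\subsection{Simplicial cones and the regularity theorem}
Let $Q$ be a set of $q\le n+1$ labels, and let $\{a_i\}_{i\in Q}\subset\R^n$ satisfy $\sum a_i=0$ and $|a_i-a_j|=1$ for $i\ne j$. The associated {\it simplicial cone of order $q$} is the partition
\[
\K(i)=\{x:a_i\cdot x>a_j\cdot x\ \text{ for all }j\in Q\setminus\{i\}\}\,,\qquad i\in Q\,,
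\]
the other chambers being empty. Its {\it faces} $K_{ij}=\pa\K(i)\cap\pa\K(j)$ have unit normals $\nn_{ij}=a_j-a_i$. For $q=2,3,4$, the set $\pa\K$ is a hyperplane, or the product of a Euclidean factor with Taylor's cone $Y$ or $T$, respectively. If only labels from $Q$ occur in $B_{x,r}$, we define
\begin{align*}
\exc(\E,\K;x,r)&=\Big(r^{1-n}\sum_{i<j}\int_{\E(i,j)\cap B_{x,r}}|\nu_{ij}-\nn_{ij}|^2\,d\HH^{n-1}\Big)^{1/2},\\
\EE(\E,\K;x,r)&=\exc(\E,\K;x,r)+r^{-n}\,\dd_{B_{x,r}}(\E,x+\K)+\Lambda r\,.
\end{align*}

For $q\ge3$, let $D_q$ be one face of the simplicial cone of order $q$ in $\R^{q-1}$. It is a convex cone of dimension $q-2$. With $\gamma$ the standard Gaussian measure on its span, we set
\[
\lambda_q=\inf\Big\{\int_{D_q}|\nabla f|^2d\gamma:\ \int_{D_q}f^2d\gamma=1,\ \int_{D_q}f\,d\gamma=0\Big\}\,,\qquad
\al_q=\min_{3\le p\le q}\lambda_p-1\,,
\]
and $\al_1=\al_2=1$. Lemma \ref{lemma gap} shows that $\al_q>0$ for every $q$, and that
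\[
\al_3=1\,,\qquad \al_4=\frac{\pi}{\arccos(-1/3)}-1=0.644\ldots\,,\qquad\lim_{q\to\infty}\al_q=0\,.
\]

\begin{theorem}\label{thm reg}
Let $\K$ be a simplicial cone of order $q$ in $\R^n$, and let $0<\al<\al_q$. There are $\e_0>0$ and $C$, depending only on $n$, $N$ and $\al$, with the following property. If $\E$ is $\Lambda$-minimizing in $B_2$ and
\[
\dd_{B_2}(\E,\K)+\Lambda\le\e_0\,,
\]
then only the labels of $\K$ occur in $B_{3/2}$, and there is a $C^{1,\al}$-diffeomorphism $\Phi$ of $B_{1/20}$ onto its image such that
\[
\E(i)\cap B_{1/20}=\Phi^{-1}(\K(i))\quad\text{for all }i\,,\qquad
\|\Phi-\Id\|_{C^{1,\al}(B_{1/20})}\le C\,\EE(\E,\K;0,1)\,.
\]
\end{theorem}

The quantity $\EE(\E,\K;0,1)$ tends to zero with $\dd_{B_2}(\E,\K)+\Lambda$; see Lemma \ref{lemma small}. The threshold $\al_q$ cannot be raised, even when $\Lambda=0$.

\begin{theorem}\label{thm sharp}
Let $4\le q\le n+1$ and $\al_q<\beta\le1$. There is a partition, $0$-minimizing in a ball $B_r\subset\R^n$, whose blow-up at the origin is a simplicial cone of order at most $q$, and one of whose normals $\nu_{ij}$ is not $\beta$-H\"older continuous in any neighborhood of the origin.
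\end{theorem}

\subsection{The improved convergence theorem}
We say that $\E$ is {\it simplicial of order at most $q$} if, at each point of $\pa\E$, at least one blow-up is a simplicial cone of order at most $q$. For a set $I$ of at least two labels we define the {\it stratum}
\[
S_I(\E)=\bigcap_{i\in I}\pa\E(i)\,,\qquad\text{and we set}\qquad \bd S_I(\E)=\bigcup_{J\supsetneq I}S_J(\E)\,.
\]
By Theorem \ref{thm reg}, a nonempty stratum of a bounded, simplicial, $(\Lambda,r_0)$-minimizing cluster is a compact $C^{1,\al}$-manifold with corners. It has dimension $n+1-\#I$ and boundary $\bd S_I(\E)$.

An {\it approximate tangent projection} on $S_I(\E)$ is a $C^{1,\al}$-field $x\mapsto\pi^I_x$ of orthogonal projections of $\R^n$ such that $\pi^I_x$ is within $1/2$, in operator norm, of the projection onto $T_xS_I(\E)$. Such fields always exist, by smoothing. The tangent projection itself qualifies whenever it is of class $C^{1,\al}$.

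\begin{theorem}\label{thm main}
Let $\E$ be a bounded $(\Lambda,r_0)$-minimizing cluster in $\R^n$ which is simplicial of order at most $q$, and let $0<\al<\al_q$. There are positive constants $\de_0$ and $C_0$, depending on $\E$, $\Lambda$, $r_0$ and $\al$, such that the following holds for every $(\Lambda,r_0)$-minimizing cluster $\F$ with $\de=\dd(\E,\F)\le\de_0$.

\smallskip
\noindent{\rm (i)} There is a $C^{1,\al}$-diffeomorphism $f$ of $\R^n$ with $f(\E(i))=\F(i)$ for all $i$, and
\[
\|f-\Id\|_{C^{1,\al}}\le C_0\,,\qquad
\|f-\Id\|_{C^1}\le C_0\,\de^{\frac{\al}{n+\al}}\,,\qquad
\|f-\Id\|_{C^0}\le C_0\,\de^{\frac{1+\al}{n+\al}}\,.
\]

\noindent{\rm (ii)} Fix $\mu\in(0,1)$ and approximate tangent projections $\pi^I$ on the strata $S_I=S_I(\E)$. If $\de$ is small enough, depending also on these choices, then there is a homeomorphism $g:\pa\E\to\pa\F$ which maps each $S_I$ diffeomorphically onto $S_I(\F)$ and satisfies
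\begin{gather*}
\|g-\Id\|_{C^{1,\al}(S_I)}\le C_0\,,\qquad \|g-\Id\|_{C^1(S_I)}\le C_0\,\de^{\frac{\al}{n+\al}}\,,\\
\|\pi^I(g-\Id)\|_{C^1(S_I)}\le C_0\Big(\frac1\mu+\|\nabla\pi^I\|_{C^0(S_I)}\Big)\max_{J\supsetneq I}\|g-\Id\|_{C^1(S_J)}\,,\\
\pi^I(g-\Id)=0\qquad\text{on }\{x\in S_I:\dist(x,\bd S_I)\ge\mu\}\,.
\end{gather*}
\end{theorem}

\begin{remark}[The case $n=3$]
By Taylor's theorem, in the form \cite[Theorem 1.1]{LM}, every $(\Lambda,r_0)$-minimizing cluster in $\R^3$ is simplicial of order at most four. So Theorem \ref{thm main} applies to {\it every} bounded $(\Lambda,r_0)$-minimizing cluster in $\R^3$, with any $\al<\al_4$. If $\E$ is of class $C^{2,1}$ in the sense of \cite{LM}, we may take for $\pi^I$ the tangent projections. Part (ii) then gives the main theorem of \cite{LM}, with a rate.

The $C^{2,1}$ hypothesis deserves a comment. In \cite[Remark 1.2]{LM} it is inferred for isoperimetric clusters from \cite{KNS}, which gives regularity along triple curves. Theorem \ref{thm sharp} shows that local minimality does not imply it at tetrahedral points. The possibility of unbounded curvature at such points was already taken into account in \cite{MN}.
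\end{remark}

\begin{remark}[Higher dimensions]
A standard $N$-bubble in $\R^n$, $N\le n+1$, is a conformal image of the trace on $\SS^n$ of a simplicial cone of $\R^{n+1}$, so it is simplicial. Theorem \ref{thm main} therefore describes all sequences of $(\Lambda,r_0)$-minimizing clusters converging to a standard bubble. According to the recent preprint \cite{Wang}, which we do not use, standard bubbles are exactly the isoperimetric clusters with $N\le n+1$.

We make no claim about other tangent cones. Some restriction is needed in Theorem \ref{thm reg}, since the Simons cone is a limit of smooth minimizing boundaries \cite{HS}. We also leave open the endpoint $\al=\al_q$ and the optimality of the powers of $\de$.
\end{remark}

\subsection{Organization of the paper}
Theorem \ref{thm reg} is proved by induction on $q$. The general plan is that of Simon \cite{SimonCyl}, also followed in \cite{CES}: one finds many points of high density, uses them to prevent the excess from concentrating on the singular set, and classifies the Jacobi fields of low degree.

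Section \ref{section full} carries out the first two tasks for all $q$. The points come from Brouwer's theorem and the Gaussian multi-bubble theorem of Milman and Neeman \cite{MN}. The excess is controlled through the paired calibration of Lawlor and Morgan \cite{LawlorMorgan}. In section \ref{section jacobi} the classification is obtained by counting eigenvalues. Sections \ref{section reg} and \ref{section main} prove Theorems \ref{thm reg} and \ref{thm main}, and Appendix \ref{appendix} proves Theorem \ref{thm sharp}.

\section{Points of full density}\label{section full}

In this section and the next two, $\K$ is a simplicial cone of order $q$ with label set $Q$.

\subsection{Geometry of simplicial cones}
We have $a_i\cdot a_j=(\de_{ij}-1/q)/2$. Hence $\Pi=2\sum_ia_i\otimes a_i$ is the orthogonal projection onto $V={\rm span}\{a_i\}$. The cone is invariant under translations along its {\it spine} $L=V^\perp$, which has dimension $n+1-q$.

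Adding $2ta_j$ to $x$ increases $\nn_{ij}\cdot x$ by $t$ for each $i\ne j$, and leaves $\nn_{ik}\cdot x$ unchanged for $i,k\ne j$. Thus, for $i\in I\subset Q$, the functions
\begin{equation}\label{corner}
t_j=-\nn_{ij}\cdot x\,,\qquad j\in Q\setminus I\,,
\end{equation}
together with $x-\Pi x$, identify $K_I=\bigcap_{k\in I}\cl\K(k)$ with $[0,\infty)^{q-\#I}\times L$. Near a point $z\notin L$, the cone $\K$ agrees with the translate by $z$ of a simplicial cone of smaller order with the same normals $\nn_{ij}$.

For two cones with labels $Q$ put $|\K-\K'|=\max_i|a_i-a_i'|$. They differ by an orthogonal map. If they are close, this map can be taken to be $e^S$ with $S$ skew and $|S|\le C|\K-\K'|$. For $|z|\le M$ we have, with $C=C(n,M)$,
\begin{equation}\label{cones}
C^{-1}\big(|\K-\K'|+|\Pi z|\big)\le\dd_{B_1}(\K,z+\K')\le C\big(|\K-\K'|+|\Pi z|\big)\,.
\end{equation}
The upper bound is clear. The middle term vanishes only if $\K'=\K$ and $\Pi z=0$, so by compactness it suffices to check the lower bound when $|\K-\K'|+|\Pi z|$ is small. It then follows by measuring the region between corresponding faces over a fixed disk inside each $K_{ij}$.

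\subsection{Basic properties of almost-minimizers}
We write $m=P(\E;\cdot)$ for the perimeter measure. We denote by $\nu$ and $\nn$ the fields equal to $\nu_{ij}$ and $\nn_{ij}$ on $\E(i,j)$, $i<j$. The following three facts are standard. For the first two see \cite[Lemma 30.2]{Maggi} and \cite[Lemma 4.5, Theorem 4.9]{CLM}, whose proofs are local.

\smallskip
\noindent{\it Infiltration.} There is $\eta=\eta(n,N)>0$ such that, if $\E$ is $\Lambda$-minimizing in $B_{x,r}$, $\Lambda r\le\eta$ and $|\E(i)\cap B_{x,r}|\le\eta r^n$, then $\E(i)\cap B_{x,r/2}=\emptyset$.

\smallskip
\noindent{\it Perimeter bounds and convergence.} If $\E$ is $\Lambda$-minimizing in $B_{x,r}$ and $\Lambda r\le1$, then $m(B_{x,r})\le Cr^{n-1}$. If $\Lambda$-minimizing partitions converge in $L^1$, then their perimeter measures converge weakly to that of the limit.

\smallskip
\noindent{\it Monotonicity.} Comparing $\E$ with its images under the flow of a compactly supported field $Y$ gives
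\begin{equation}\label{first variation}
\Big|\int\big(\Div Y-\nu\cdot\nabla Y[\nu]\big)\,dm\Big|\le\Lambda\int|Y\cdot\nu|\,dm\,.
\end{equation}
By \cite[\S17]{SimonBook}, $e^{\Lambda r}r^{1-n}m(B_{x,r})$ is nondecreasing in $r$, and its limit $\theta_\E(x)$ as $r\to0$ is upper semicontinuous in $x$. Moreover $A(r)=\int_{B_r}(x\cdot\nu)^2|x|^{-n-1}dm$ is finite, and for $\Lambda r\le1$ the monotonicity identity gives
\begin{equation}\label{monotonicity}
\big|r^{1-n}m(B_r)-\theta_\E(0)-A(r)\big|\le\Lambda\int_{B_r}\frac{|x\cdot\nu|}{|x|^{n-1}}\,dm\le\frac{A(r)}2+C\Lambda^2r^2\,.
\end{equation}
We set $\Theta_q=P(\K;B_1)$, and we call $z$ a {\it full point} if $\theta_\E(z)\ge\Theta_q$.

\subsection{The excess at a full point}
When only labels from $Q$ occur, let $a_\E=\sum_ia_i1_{\E(i)}$. This is a $BV$ vector field, and
\begin{equation}\label{calibration}
Da_\E=\nn\otimes\nu\;m\,,\qquad \tfrac12|\nu-\nn|^2\,m=m-\Div a_\E\,.
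\end{equation}
The second identity is the calibration argument of \cite{LawlorMorgan}.

\begin{lemma}\label{lemma small}
Let $\E_k$ be $\Lambda_k$-minimizing in $B_2$, with $\dd_{B_2}(\E_k,\K)+\Lambda_k\to0$. Then, for large $k$, only labels from $Q$ occur in $B_{3/2}$, and $\EE(\E_k,\K;0,1)\to0$.
\end{lemma}

\begin{proof}
The first claim follows from infiltration. In $B_{3/2}$ the nonnegative measures $m_k-\Div a_{\E_k}$ converge weakly to the corresponding measure for $\K$, which is zero. Now use \eqref{calibration}.
\end{proof}

\begin{lemma}\label{lemma log}
Let $\E$ be $\Lambda$-minimizing in $B_{z,r}$, with labels in $Q$ and $\Lambda r\le1$. If $z$ is a full point, then
\[
\EE(\E,\K;z,s)\le C\big(\exc(\E,\K;z,r)+\Lambda r\big)\sqrt{\log(2r/s)}\qquad\text{for }0<s\le r\,.
\]
\end{lemma}

\begin{proof}
We take $z=0$ and $r=1$, and write $e(\rho)=\exc(\E,\K;0,\rho)$ and $X=e(1)+\Lambda$. Integrating \eqref{calibration} over $B_\rho$, for $\E$ and for $\K$, we find for a.e.\ $\rho$ that
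\begin{equation}\label{WH}
\tfrac12e(\rho)^2=W(\rho)+H(\rho)\,,
\end{equation}
where
\[
W(\rho)=\rho^{1-n}m(B_\rho)-\Theta_q\,,\qquad
H(\rho)=\int_{\SS^{n-1}}\big(a_\K(\omega)-a_\E(\rho\omega)\big)\cdot\omega\,d\omega\,.
\]
The integrand of $H$ is nonnegative, by the definition of $\K$. So \eqref{monotonicity} and \eqref{WH} give
\begin{equation}\label{three terms}
H(\rho)+A(\rho)+\big(\theta_\E(0)-\Theta_q\big)\le C\big(e(\rho)^2+\Lambda^2\rho^2\big)\,,
\end{equation}
where all three terms on the left are nonnegative.

\smallskip
\noindent{\it Step one}: We bound the $L^1$-distance. Let $Z_\rho$ be the set of those $\omega\in\SS^{n-1}$ such that $\omega\in\K(i)$ and $\rho\omega\in\E(j)$ with $i\ne j$. On $Z_\rho$ the integrand of $H$ equals $|\nn_{ij}\cdot\omega|\ge\dist(\omega,\pa\K)$. Hence $\HH^{n-1}(Z_\rho)\le Ct+H(\rho)/t$ for all $t>0$, and so $\HH^{n-1}(Z_\rho)\le CH(\rho)^{1/2}$. We integrate in $\rho$, using \eqref{three terms} and $e(\rho)^2\le(s/\rho)^{n-1}e(s)^2$, and obtain
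\[
s^{-n}\dd_{B_s}(\E,\K)\le C\,(e(s)+\Lambda s)\,.
\]

\noindent{\it Step two}: We bound $e(s)$, assuming as we may that $s<1/2$. By \eqref{three terms} we have $A(1)+\theta_\E(0)-\Theta_q\le CX^2$, and $H\le CX^2$ a.e.\ on $(1/2,1)$. Then \eqref{monotonicity} gives $W\le CX^2$ on $(0,1)$. By the first identity in \eqref{calibration}, for a.e.\ $s<\rho<\rho'<1$,
\[
|H(\rho)-H(\rho')|\le\int_{B_1\setminus B_s}\frac{|\nn\cdot x|\,|\nu\cdot x|}{|x|^{n+1}}\,dm
\le A(1)+A(1)^{1/2}\Big(\int_{B_1\setminus B_s}\frac{|\nu-\nn|^2}{|x|^{n-1}}\,dm\Big)^{1/2}.
\]
Let $M=\sup_{s\le\rho<1}e(\rho)$. Summing over dyadic annuli, the last integral is at most $CM^2\log(2/s)$. Thus \eqref{WH} yields $M^2\le CX^2+CXM\sqrt{\log(2/s)}$, and the lemma follows.
\end{proof}

\subsection{Existence of full points}
We use the equal-measure case of \cite[Theorem 1.1]{MN}.

\begin{theoremletter}[Milman--Neeman]\label{thm MN}
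Let $2\le q\le n+1$. Among partitions of $\R^n$ into $q$ chambers of standard Gaussian measure $1/q$ each, the simplicial cones of order $q$ minimize $\int e^{-|x|^2/2}\,dm$.
\end{theoremletter}

\begin{lemma}\label{lemma no holes}
Let $q\ge2$. There is $\e_1=\e_1(n,N)>0$ with the following property. If $y\in L$, $\E$ is $\Lambda$-minimizing in $B_{y,r}$, and $r^{-n}\dd_{B_{y,r}}(\E,\K)+\Lambda r\le\e_1$, then $B_{y,r/2}$ contains a full point.
\end{lemma}

\begin{proof}
Take $y=0$ and $r=1$. Choose $\sigma=\sigma(n)\in(0,1/4)$ such that $\max_ja_j\cdot x\ge3\sigma$ on $V\cap\pa B_{1/4}$. By infiltration, if $\e_1$ is small, then every point of $\E(i)\cap B_{3/4}$ is within distance $\sigma$ of $\K(i)$. We redefine $\E$ to be $\K$ outside $B_{3/4}$.

Let $x\in V\cap\pa B_{1/4}$. If $\E(i)$ meets $B_{x,\sigma}$, then $a_i\cdot x\ge\max_ja_j\cdot x-2\sigma\ge\sigma$. Let $\gamma_t$ be the centered Gaussian density with covariance $t^2\Id$. For all small $t$, the continuous map $a_\E*\gamma_t:V\to V$ therefore satisfies $(a_\E*\gamma_t)(x)\cdot x>0$ on $V\cap\pa B_{1/4}$. By Brouwer's theorem it vanishes at some $x_t\in V\cap B_{1/4}$.

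Up to multiples, the only linear relation among the $a_i$ is $\sum a_i=0$. Hence the $q$ chambers of $(\E-x_t)/t$ have equal Gaussian measures. Theorem \ref{thm MN} and Fubini's theorem give
\[
\int_0^\infty\Big(\frac{m(B_{x_t,t\rho})}{(t\rho)^{n-1}}-\Theta_q\Big)\rho^ne^{-\rho^2/2}\,d\rho\ge0\,.
\]
Let $x_t\to z$ along a sequence $t\to0$, and fix $s<1/4$. For $t\rho\le s$, monotonicity bounds the quotient by $e^{\Lambda s}s^{1-n}m(B_{x_t,s})$. For $t\rho>s$ the quotient is bounded independently of $t$, so this range contributes $o(1)$. Hence $e^{\Lambda s}s^{1-n}m(\cl B_{z,s})\ge\Theta_q$. Letting $s\to0$, we see that $z$ is a full point.
\end{proof}

\section{Jacobi fields on simplicial cones}\label{section jacobi}

In this section $q\ge3$. On a convex cone, integration of $\Div(xf^2e^{-|x|^2/2})$ gives $\int|x|^2f^2d\gamma\le C\int(f^2+|\nabla f|^2)\,d\gamma$. So $H^1(\gamma)$ embeds compactly in $L^2(\gamma)$, and the Gaussian Dirichlet forms below have discrete spectrum.

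In polar coordinates, the eigenfunctions on $D_q$ are products of a $\kappa$-homogeneous harmonic function satisfying the Neumann condition and a Laguerre polynomial of degree $j$ in $|x|^2/2$. The eigenvalue is $\kappa+2j$.

\begin{lemma}\label{lemma gap}
We have $1<\lambda_q\le2$, $\lambda_3=2$, $\lambda_4=\pi/\arccos(-1/3)$, and $\lambda_q\to1$ as $q\to\infty$.
\end{lemma}

\begin{proof}
Taking $\kappa=0$ and $j=1$ gives $\lambda_q\le2$. The values of $\lambda_3$ and $\lambda_4$ follow because $D_3$ is a half-line and $D_4$ is a planar sector of angle $\arccos(-1/3)$.

For the lower bound we use Caffarelli's contraction theorem \cite{Caffarelli}, in the spirit of \cite{DF}. It says that the normalized restriction $\gamma'$ of $\gamma$ to the convex set $D_q$ is the image of $\gamma$ under a $1$-Lipschitz map $T$. Let $f$ be an eigenfunction for $\lambda_q$ with $\int f^2d\gamma'=1$. The Gaussian Poincar\'e inequality gives
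\[
1\le\int|\nabla(f\circ T)|^2d\gamma\le\int|\nabla f|^2\circ T\,d\gamma=\lambda_q\,.
\]
If $\lambda_q=1$, then $f\circ T$ is linear and $|\nabla f|\equiv1$. Inside $D_q$ we have $\mathcal Lf=-f$, where $\mathcal L=\Delta-x\cdot\nabla$, and hence $0=\frac12\mathcal L|\nabla f|^2=|\nabla^2f|^2$. So $\nabla f$ is a constant unit vector, tangent to every facet of $D_q$ by the Neumann condition. This is impossible, since the normals of the facets span the space.

Finally, $D_q\times\R$ is isometric to $\{x\in\R^q:x_1=x_2\ge x_k\text{ for all }k\}$. For $q\ge4$, the function $f=x_3-x_4$ is constant along the factor $\R$, has mean zero, and has $|\nabla f|^2=2$. Under the normalized Gaussian measure, $t=x_1$ has density proportional to $e^{-t^2}\big(\int_{-\infty}^te^{-s^2/2}ds\big)^{q-2}$, so $t\to\infty$ in probability as $q\to\infty$. Given $t$, the variables $x_3$ and $x_4$ are independent standard Gaussians conditioned to be at most $t$. The variance of $f$ is therefore at least $2-o(1)$, and $\lambda_q\le1+o(1)$.
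\end{proof}

We now consider families $u=(u_{ij})$ of $H^1$-functions on the faces $K_{ij}$, with $u_{ji}=-u_{ij}$. Integrals over $\pa\K$ are sums over $i<j$, and gradients are tangential. We call $u$ {\it compatible} if its traces satisfy
\[
u_{ij}+u_{jk}+u_{ki}=0\qquad\text{on }K_{\{i,j,k\}}
\]
for all distinct $i,j,k$. For a smooth field $Y$, the family $Y^\perp=(Y\cdot\nn_{ij})$ is compatible. A {\it Jacobi field} in $B_1$ is a compatible $u$ on $\pa\K\cap B_1$ such that
\begin{equation}\label{jacobi}
\int_{\pa\K}\nabla u\cdot\nabla Y^\perp=0\qquad\text{for all }Y\in C_c^\infty(B_1;\R^n)\,.
\end{equation}
The Dirichlet form on compatible families on $\pa\K\cap\SS^{n-1}$ has an $L^2$-orthonormal basis of eigenfunctions $\varphi_l$. We write the eigenvalues as $\kappa_l(\kappa_l+n-3)$, where $0\le\kappa_l\to\infty$.

\begin{proposition}\label{prop linear}
Let $u$ be a Jacobi field in $B_1$, and let $c_l=\int_{\pa\K\cap\SS^{n-1}}u\,\varphi_l$. Then, for $0<r\le1$,
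\begin{equation}\label{Fu}
F_u(r):=\min_{S\text{ skew}}\ r^{1-n}\int_{\pa\K\cap B_r}\big|\nabla\big(u-(Sx)^\perp\big)\big|^2
=\sum_{\kappa_l\ge\lambda_q}\kappa_l\,c_l^2\,r^{2(\kappa_l-1)}\,.
\end{equation}
\end{proposition}

\begin{proof}
{\it Step one}: We consider the form $\int|\nabla v|^2d\gamma$ on compatible families on the cross-section $\pa\K\cap V$, and we find all its eigenvalues below $\lambda_q$.

If the compatibility condition is dropped, the form splits over $\binom q2$ copies of $D_q$. Its spectrum then begins with $0$, of multiplicity $\binom q2$, followed by $\lambda_q$. By the min-max principle, the constrained form has at most $\binom q2$ eigenvalues below $\lambda_q$, counted with multiplicity.

The constant families $b^\perp$, $b\in V$, have eigenvalue $0$ and form a space of dimension $q-1$.

If $S$ is a skew map of $V$, then $(Sx)^\perp$ has eigenvalue $1$. Indeed, it is linear on each face, so only the boundary terms need checking. Let $\eta_{ij}$ be the outer conormal of $K_{ij}$ along $K_{\{i,j,k\}}$. The pairs $(\eta_{ij},\nn_{ij})$, $(\eta_{jk},\nn_{jk})$, $(\eta_{ki},\nn_{ki})$ are equally oriented orthonormal bases of one plane. So the three conormal derivatives $S\eta_{ij}\cdot\nn_{ij}$, $S\eta_{jk}\cdot\nn_{jk}$, $S\eta_{ki}\cdot\nn_{ki}$ coincide, and the boundary terms cancel against compatible test families. If $(Sx)^\perp=0$, then each $S\nn_{ij}$ is both parallel and orthogonal to $\nn_{ij}$, and so $S=0$. These eigenfunctions thus form a space of dimension $\binom{q-1}2$.

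Since $\lambda_q>1$ and
\[
(q-1)+\binom{q-1}2=\binom q2\,,
\]
there are no other eigenfunctions with eigenvalue below $\lambda_q$.

\smallskip
\noindent{\it Step two}: We show that if $0<\kappa_l<\lambda_q$, then $\kappa_l=1$ and $\varphi_l$ is the restriction of $(Sx)^\perp$ for a skew map $S$ of $\R^n$.

Let $v=|x|^{\kappa_l}\varphi_l(x/|x|)$. A radial integration by parts gives $\int\nabla v\cdot\nabla w\,d\gamma=\kappa_l\int vw\,d\gamma$ for all compatible $w\in H^1(\gamma)$ on $\pa\K$. Write $x=x'+y\in V\oplus L$, and expand $v=\sum_\sigma v_\sigma(x')h_\sigma(y)$ in Hermite polynomials. Testing with products $w(x')h_\sigma(y)$ shows that each nonzero $v_\sigma$ is an eigenfunction on the cross-section, with eigenvalue $\kappa_l-|\sigma|$.

By step one this number is $0$ or $1$. Since $0<\kappa_l<2$, we get $\kappa_l=1$ and $v=(S'x'+\sum_py_pb_p)^\perp$. Here $S'$ is skew on $V$, $b_p\in V$, and the $y_p$ are coordinates in an orthonormal basis $\{e_p\}$ of $L$. We take $S=S'\Pi+\sum_p(b_p\otimes e_p-e_p\otimes b_p)$.

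Conversely, the cancellation of boundary terms in step one shows that every nonzero $(Sx)^\perp$ restricts to an eigenfunction with $\kappa=1$.

\smallskip
\noindent{\it Step three}: We show that \eqref{jacobi} holds with $Y^\perp$ replaced by any compatible $w$ with compact support in $B_1$. (Similar approximations appear in \cite{MN}.) It suffices to approximate $w$ in $H^1$ by families $Y^\perp$.

For $\#I=4$, let $\rho$ be the distance from the span of $K_I$. On the hyperplane containing any face, $\rho$ is a seminorm of rank at least two. So Hardy's inequality gives $\int_{\{\rho<1/2\}}w^2(\rho\log\rho)^{-2}<\infty$. Let $\chi_t$ equal $0$ for $\rho\le t^2$, equal $1$ for $\rho\ge t$, and be affine in $\log\rho$ in between. Then $|\nabla\chi_t|\le2/|\rho\log\rho|$, so the compatible families $\chi_tw$ tend to $w$ in $H^1$ as $t\to0$.

We do this for each $I$, and then use a partition of unity. We are reduced to a family supported inside one face, for which the claim is clear, or to a compatible triple on three half-hyperplanes.

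Identify the three half-hyperplanes by rotations. The mean of the three functions has zero trace. After subtracting it we have a triple with zero sum, which is a limit of smooth triples with zero sum. Each of these has the same traces as some $Y^\perp$. Finally, triples with zero traces are limits of smooth ones supported inside the faces, and those are of the form $Y^\perp$.

\smallskip
\noindent{\it Step four}: Write $u(r\omega)=\sum_lu_l(r)\varphi_l(\omega)$. By step three,
\[
u_l''+\frac{n-2}{r}\,u_l'-\frac{\kappa_l(\kappa_l+n-3)}{r^2}\,u_l=0\,.
\]
The singular solutions have infinite energy, so $u_l=c_lr^{\kappa_l}$. Hence
\[
r^{1-n}\int_{\pa\K\cap B_r}|\nabla u|^2=\sum_l\kappa_lc_l^2r^{2(\kappa_l-1)}\,.
\]
By step two, minimizing over $S$ removes exactly the terms with $0<\kappa_l<\lambda_q$.
\end{proof}

\section{Proof of the regularity theorem}\label{section reg}

We say that a continuous map $\Phi$ {\it sends $\E$ to $\F$ on an open set $U$} if $\Phi(\E(i)\cap U)\subset\F(i)$ for all $i$. By our choice of representatives, this implies $\E(i)\cap U=U\cap\Phi^{-1}(\F(i))$. Since the chambers of $\K$ are convex, {\it maps sending $\E$ to $\K$ can be glued by partitions of unity}.

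We prove Theorem \ref{thm reg} by induction on $q$. By Lemma \ref{lemma small} we may assume that $\EE(\E,\K;0,1)$ is as small as we wish. A map satisfying the stated estimate is then automatically a diffeomorphism.

For $q=1$ we take $\Phi=\Id$. For $q=2$, the classical small-excess theory \cite[Chapter 26]{Maggi} represents $\pa\E$ in $B_{1/2}$ as the graph of a function $\psi$ over $\pa\K$, small in $C^{1,1/4}$. By \eqref{first variation} its mean curvature is bounded by $\Lambda$. Interior $W^{2,p}$-estimates give $\|\psi\|_{C^{1,\al}}\le C(\|\psi\|_{L^1}+\Lambda)$ on a smaller disk, and we take $\Phi(x',x_n)=(x',x_n-\psi(x'))$.

From now on $q\ge3$, $\al<\al_q$, and the theorem is assumed for smaller orders. Note that $\al_p\ge\al_q$ for $p<q$. All partitions in this section have labels in $Q$. We write $\exc_*(\E;x,r)$ for the minimum of $\exc(\E,\K';x,r)$ over all simplicial cones $\K'$ with label set $Q$.

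\begin{lemma}\label{lemma off}
For $\tau\in(0,1/2)$ let $U_\tau=\{|x|<1-\tau,\ |\Pi x|>\tau\}$. There are $\e_\tau>0$ and $C_\tau$ with the following property. If $\E$ is $\Lambda$-minimizing in $B_1$ and $\EE(\E,\K;0,1)\le\e_\tau$, then some $\Phi$ sends $\E$ to $\K$ on $U_\tau$ and satisfies
\[
\|\Phi-\Id\|_{C^{1,\al}(U_\tau)}\le C_\tau\,\EE(\E,\K;0,1)\,.
\]
\end{lemma}

\begin{proof}
Each $z\in\cl U_\tau$ is the center of a ball $B_{z,2r_z}\subset B_1$ in which $\K$ is a translated cone of smaller order. Cover $\cl U_\tau$ by finitely many balls $B_{z,r_z/20}$, apply the inductive hypothesis in each $B_{z,2r_z}$, and glue the resulting maps.
\end{proof}

\begin{proposition}\label{prop blowup}
Let $\E_k$ be $\Lambda_k$-minimizing in $B_1$, and let $\e_k\to0^+$ satisfy $\EE(\E_k,\K;0,1)=O(\e_k)$ and $\Lambda_k=o(\e_k)$. Along a subsequence, there is a Jacobi field $u$ in $B_1$ with the following properties.
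\begin{enumerate}
\item[(i)] Near each compact subset of the relative interior of $K_{ij}\cap B_1$, the chambers $\E_k(i)$ and $\E_k(j)$ are the two sides of the graph, in the direction $\nn_{ij}$, of a function $\e_k(u_{ij}+o(1))$. The error tends to zero in $C^1$.
\item[(ii)] $F_u(1)\le\liminf_k\e_k^{-2}\exc(\E_k,\K;0,1)^2$.
\item[(iii)] If $z_k\to0$ and $0<r<1$, then $\e_k^{-2}\exc_*(\E_k;z_k,r)^2\to F_u(r)$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Step one}: We construct $u$. Let $\Phi_k$ be given by Lemma \ref{lemma off}. Along a subsequence, $(\Id-\Phi_k)/\e_k$ converges in $C^1(U_\tau)$ to a field $X$. Since $\nn_{ij}\cdot\Phi_k=0$ on $\E_k(i,j)$, property (i) holds in $U_\tau$ with $u=X^\perp$. For the same reason,
\begin{equation}\label{normals}
\e_k^{-1}\big(\nu^k_{ij}\circ\Phi_k^{-1}-\nn_{ij}\big)\to-\nabla u_{ij}\qquad\text{locally uniformly on }K_{ij}\cap U_\tau\,.
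\end{equation}
Property (i) determines $u$, so a diagonal argument defines $u$ on $(\pa\K\cap B_1)\setminus L$. By \eqref{normals}, $\int|\nabla u|^2$ is at most the right-hand side of (ii). Each $K_{ij}\cap B_1$ is convex, so $u_{ij}\in H^1(K_{ij}\cap B_1)$.

\smallskip
\noindent{\it Step two}: We show that the excess does not concentrate on $L$. Fix $R<1$ and $\tau<(1-R)/10$. Cover $L\cap B_R$ by $C\tau^{q-n-1}$ balls of radius $\tau$ centered on it. By Lemma \ref{lemma no holes}, for large $k$ each of them contains a full point $z$ of $\E_k$. The balls $B_{z,3\tau}$ cover $T_\tau=B_R\cap\{|\Pi x|\le\tau\}$. Lemma \ref{lemma log}, with $r=(1-R)/2$ and $s=3\tau$, and the perimeter bound give
\begin{equation}\label{nonconcentration}
\e_k^{-2}\int_{T_\tau}|\nu-\nn|^2\,dm_k+m_k(T_\tau)\le C_R\,\tau^{q-2}\log(1/\tau)
\end{equation}
for large $k$. The right-hand side tends to zero with $\tau$, because $q\ge3$.

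\smallskip
\noindent{\it Step three}: We show that $u$ is compatible. Away from $L$ this follows from $u=X^\perp$. If $q\ge4$ nothing more is needed, since $\HH^{n-2}(L)=0$.

Let $q=3$, $y\in L\cap B_1$ and $r=(1-|y|)/2$. By Lemma \ref{lemma no holes} there are full points $z_k\to y$. By Lemma \ref{lemma log},
\[
\dd_{B_{z_k,s}}(\E_k,z_k+\K)\le C_y\,\e_k\,s^n\sqrt{\log(2/s)}\qquad\text{for }s\le r\,.
\]
Taking $s=r$ and using \eqref{cones}, we get $|\Pi z_k|=O(\e_k)$. Let $b$ be a limit point of $\Pi z_k/\e_k$. Dividing by $\e_k$ and using (i), we find
\[
\int_{K_{ij}\cap B_{y,s}}|u_{ij}-b\cdot\nn_{ij}|\le C_y\,s^n\sqrt{\log(2/s)}=o(s^{n-1})\,.
\]
So at a.e.\ $y$ the three traces are the numbers $b\cdot\nn_{ij}$, whose cyclic sum is zero.

\smallskip
\noindent{\it Step four}: We prove \eqref{jacobi} and (iii). Let $Y\in C_c^\infty(B_1;\R^n)$. Two integrations by parts and \eqref{calibration} give $\int\big((\nn\cdot\nu)\Div Y-\nu\cdot\nabla Y[\nn]\big)dm_k=0$. Subtracting this from the integral in \eqref{first variation}, we obtain
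\[
\int\Big(\tfrac12|\nu-\nn|^2\Div Y-\nu\cdot\nabla Y[\nu-\nn]\Big)dm_k=O(\Lambda_k)\,.
\]
Divide by $\e_k$. By \eqref{normals} and \eqref{nonconcentration}, the limit is $\sum_{i<j}\int_{K_{ij}}\nn_{ij}\cdot\nabla Y[\nabla u_{ij}]=0$. This is \eqref{jacobi}.

If $S_k\to S$ are skew maps, then the normals of $e^{\e_kS_k}\K$ are $\nn_{ij}-\e_k\nabla(Sx\cdot\nn_{ij})+o(\e_k)$. Again by \eqref{normals} and \eqref{nonconcentration},
\[
\e_k^{-2}\exc(\E_k,e^{\e_kS_k}\K;z_k,r)^2\to r^{1-n}\int_{\pa\K\cap B_r}\big|\nabla\big(u-(Sx)^\perp\big)\big|^2\,.
\]
Each interface of $\E_k$ has area bounded below in $B_{z_k,r}$. So a cone attaining $\exc_*(\E_k;z_k,r)$ is within $O(\e_k)$ of $\K$, and has the form $e^{\e_kS_k}\K$ with $S_k$ bounded. This proves (iii).
\end{proof}

\begin{lemma}\label{lemma decay}
Let $\E$ be $\Lambda$-minimizing in $B_{z,r}$, and let $z$ be a full point. If $X=\exc(\E,\K;z,r)+\Lambda r$ is small enough, depending on $n$, $N$ and $\al$, then there is a simplicial cone $\K^z$ such that
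\[
|\K^z-\K|\le CX\,,\qquad\EE(\E,\K^z;z,s)\le CX(s/r)^\al\quad\text{for }0<s\le r\,.
\]
\end{lemma}

\begin{proof}
Take $z=0$ and $r=1$, and write $e_*(s)=\exc_*(\E;0,s)$. We claim that, for some $\e_2>0$,
\begin{equation}\label{one step}
e_*(1)\le\e_2\quad\text{and}\quad\Lambda\le\e_2\,e_*(1)\qquad\Longrightarrow\qquad e_*(1/2)\le2^{-\al}e_*(1)\,.
\end{equation}
Otherwise there are counterexamples $\E_k$ with $\e_k=\exc_*(\E_k;0,1)\to0^+$ and $\Lambda_k=o(\e_k)$. After an orthogonal map, the optimal cone is $\K$. By Lemma \ref{lemma log}, Proposition \ref{prop blowup} applies. It gives a Jacobi field with $F_u(1)\le1$ and $F_u(1/2)\ge4^{-\al}$. But \eqref{Fu} gives $F_u(1/2)\le4^{1-\lambda_q}F_u(1)<4^{-\al}$, a contradiction.

Let $X_j=\max\{e_*(2^{-j}),\,2^{n-j}\Lambda/\e_2\}$, and suppose that $X_j\le\e_2$. If $2^{-j}\Lambda\le\e_2e_*(2^{-j})$, we apply \eqref{one step} at scale $2^{-j}$. If not, then $e_*(2^{-j-1})\le2^{(n-1)/2}e_*(2^{-j})\le X_j/2$. In both cases $X_{j+1}\le2^{-\al}X_j$. Hence $X_j\le C2^{-j\al}X$ for all $j$.

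Let $\K_j$ attain $e_*(2^{-j})$. Lemma \ref{lemma log} gives $\EE(\E,\K_j;0,2^{-j})\le CX_j$ and $\EE(\E,\K;0,1)\le CX$. By \eqref{cones}, $|\K_0-\K|\le CX$ and $|\K_{j+1}-\K_j|\le CX_j$. We take $\K^z=\lim_j\K_j$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm reg}]
Put $\EE=\EE(\E,\K;0,1)$, and let $G$ be the set of full points in $\cl B_{1/2}$. It is a compact subset of $\pa\E$, and it meets $B_{1/100}$ by Lemma \ref{lemma no holes}.

\smallskip
\noindent{\it Step one}: We attach an affine map to each $z\in G$. Lemmas \ref{lemma log} and \ref{lemma decay}, together with \eqref{cones}, give
\begin{equation}\label{decay}
|\K^z-\K|+|\Pi z|\le C\EE\,,\qquad\EE(\E,\K^z;z,s)\le C\EE\,s^\al\quad\text{for }s\le1/2\,.
\end{equation}
Let $a_i^z$ and $L^z$ be the vectors and the spine of $\K^z$. Define $\ell_z:\R^n\to V$ by
\[
\ell_z(x)=2\sum_i\big(a_i^z\cdot(x-z)\big)\,a_i\,.
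\]
Then $a_i\cdot\ell_z(x)=a_i^z\cdot(x-z)$, so $\ell_z$ sends $z+\K^z$ to $\K$. Also $\|\ell_z-\Pi\|_{C^1(B_1)}\le C\EE$. For $z,z'\in G$ we have
\begin{equation}\label{whitney}
|\nabla\ell_z-\nabla\ell_{z'}|\le C\EE\,|z-z'|^\al\,,\qquad|\ell_z(z')|\le C\EE\,|z-z'|^{1+\al}\,.
\end{equation}
When $|z-z'|\le1/4$, this follows from \eqref{cones} and \eqref{decay}, by comparing both $z+\K^z$ and $z'+\K^{z'}$ with $\E$ in $B_{z,|z-z'|}$. Otherwise it follows from the first bound in \eqref{decay}.

\smallskip
\noindent{\it Step two}: We construct local maps away from $G$. Let $x\in\Omega=B_{1/20}\setminus G$, and let $z\in G$ satisfy $|x-z|=\rho(x):=\dist(x,G)$. Then $\rho=\rho(x)<1/10$ and $|z|<1/5$.

We claim that $\dist(x,z+L^z)\ge\rho/2$. Let $y$ be the projection of $x$ onto $z+L^z$, so that $|y-z|\le\rho$. By \eqref{decay} and Lemma \ref{lemma no holes}, there is a point of $G$ in $B_{y,\rho/2}$. Its distance from $x$ is at least $\rho$, and the claim follows.

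We apply Lemma \ref{lemma off} in $B_{z,2\rho}$, with the cone $z+\K^z$ and $\tau=1/8$, and we compose the resulting map with $\ell_z$. We obtain $h_x:B_{x,\rho/4}\to V$, which sends $\E$ to $\K$ and satisfies
\begin{equation}\label{local}
\rho^{-1-\al}\|h_x-\ell_z\|_{C^0}+\rho^{-\al}\|\nabla h_x-\nabla\ell_z\|_{C^0}+[\nabla h_x]_{C^{0,\al}}\le C\EE\,.
\end{equation}

\noindent{\it Step three}: We glue. Take a Whitney partition of unity $\{\chi_p\}$ on $\Omega$, subordinate to balls $B_{x_p,\rho(x_p)/4}$ with $x_p\in\Omega$ and bounded overlap, such that $|\nabla^k\chi_p|\le C\rho(x_p)^{-k}$ for $k=1,2$. Set $h=\sum_p\chi_ph_{x_p}$ on $\Omega$, and $h=0$ on $G$.

By \eqref{whitney}, the estimate \eqref{local} holds with $h$ in place of $h_x$ on $\Omega\cap B_{x,\rho(x)/10}$, for every $x\in\Omega$. Using \eqref{whitney} again, we see that $h$ is differentiable at each $z\in G\cap B_{1/20}$, with $\nabla h(z)=\nabla\ell_z$. Moreover,
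\[
|\nabla h(x)-\nabla h(x')|\le C\EE\,|x-x'|^\al\qquad\text{on }B_{1/20}\,.
\]
Indeed, if $|x-x'|<\max\{\rho(x),\rho(x')\}/10$, this is the local estimate. Otherwise we pass through the points of $G$ nearest to $x$ and $x'$, and use \eqref{whitney}.

Thus $\|h-\Pi\|_{C^{1,\al}(B_{1/20})}\le C\EE$. The map $\Phi=h+\Id-\Pi$ sends $\E$ to $\K$, and satisfies the required estimate.
\end{proof}

\section{Proof of the improved convergence theorem}\label{section main}

We may assume that $\de>0$, and we set $s=\de^{1/(n+\al)}$. Constants $c$ and $C$ now depend on $\E$, $\Lambda$, $r_0$ and $\al$, but not on $\F$, $\mu$ or the $\pi^I$. For a map $v$ defined on a fixed ball, on $\R^n$, or on a stratum, we write
\[
v=O_s\qquad\text{if}\qquad\|v\|_{C^0}\le Cs^{1+\al}\quad\text{and}\quad\|v\|_{C^{1,\al}}\le C\,.
\]
By interpolation, this implies $\|v\|_{C^1}\le Cs^\al$.

\subsection{Proof of Theorem \ref{thm main}-(i)}
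{\it Step one}: We choose common charts. Fix a small $\sigma=\sigma(n)>0$. Each point of $\pa\E$ is the center of a small ball in which, after rescaling, $\E$ is as close as we wish to a simplicial cone. If $\de_0$ is small, the same holds for $\F$ in any finite family of such balls.

By compactness, Lemma \ref{lemma small} and Theorem \ref{thm reg}, we find finitely many balls $B_{x_l,r_l}$ covering $\pa\E$, and cones $\K_l$, all independent of $\F$, with the following property. There are maps $\Phi_l^\E$ and $\Phi_l^\F$, sending respectively $\E$ and $\F$ to $\K_l$ on $B_{x_l,10r_l}$, each of which satisfies
\[
\|\Phi\|_{C^{1,\al}}\le C\,,\qquad|\nabla\Phi-\Id|\le\sigma\,,\qquad|\Phi(x)-(x-x_l)|\le\sigma r_l\,.
\]
In the next two steps we drop the index $l$. On $B_{9r}$ let $\Psi=\Phi^\F\circ(\Phi^\E)^{-1}$ and $w_{ij}=\nn_{ij}\cdot\Psi$. Then $|\nabla\Psi-\Id|\le3\sigma$, $|\Psi-\Id|\le2\sigma r$, and
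\begin{equation}\label{mismatch}
\dd_{B_{9r}}(\K,\Psi^{-1}(\K))\le Cs^{n+\al}\,.
\end{equation}

\noindent{\it Step two}: We show that
\begin{equation}\label{wij}
|w_{ij}|\le Cs^{1+\al}\,,\qquad|\nabla w_{ij}-(\nabla w_{ij}\cdot\nn_{ij})\nn_{ij}|\le Cs^\al\qquad\text{on }K_{ij}\cap B_{8r}\,.
\end{equation}
Let $y\in K_{ij}\cap B_{8r}$. Since $K_{ij}$ is a convex cone, $B_{y,s}$ contains a cylinder $D+(-cs,cs)\nn_{ij}$, where $D\subset K_{ij}$ is a disk of radius $cs$, in which $\K$ has only the labels $i$ and $j$.

We have $1/2\le\nabla w_{ij}\cdot\nn_{ij}\le2$. So, on the normal segment through $x\in D$, the functions $w_{ij}$ and $\xi\mapsto\nn_{ij}\cdot\xi$ have opposite signs along a length at least $\min\{|w_{ij}(x)|/2,cs\}$. By \eqref{mismatch}, for small $s$ we get $|w_{ij}|\le Cs^{1+\al}$ on a subset of $D$ of at least half its measure.

On that subset the same bound holds for the first-order Taylor polynomial of $w_{ij}$ at $y$. Since this polynomial is affine, the bound extends to $\nn_{ij}^\perp\cap B_{y,s}$. This proves \eqref{wij}.

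\smallskip
\noindent{\it Step three}: For each $x\in B_{5r}$ we find an affine map $A_x$ which sends $\K$ to $\K$ on $B_{x,s}$, and which satisfies there
\begin{equation}\label{affine}
|A_x-\Psi|+s\,|\nabla A_x-\nabla\Psi|\le Cs^{1+\al}\,.
\end{equation}
Let $J=\{j:a_j\cdot x\ge\max_ka_k\cdot x-2s\}$. Moving $x$ along the vectors $a_j$, $j\in J$, we reach a point $z\in K_J$ with $|z-x|\le Cs$.

By \eqref{wij}, for distinct $i,j\in J$ we have $\nabla w_{ij}(z)=c_{ij}\nn_{ij}+O(s^\al)$, with $c_{ij}\ge1/2$. Since $w_{ij}+w_{jk}+w_{ki}=0$, the $c_{ij}$ all agree with one number $c_*\ge1/2$, up to $O(s^\al)$. Let $\Pi_J$ be the orthogonal projection onto ${\rm span}\{\nn_{ij}:i,j\in J\}$, and let $T$ be the first-order Taylor polynomial of $\Psi$ at $z$. Then
\[
A_x=c_*\Pi_J+(\Id-\Pi_J)\,T
\]
satisfies \eqref{affine}.

Let $y\in\K(i)\cap B_{x,s}$, so that $i\in J$. We must check that $\nn_{ij}\cdot A_x(y)<0$ for $j\ne i$. If $j\in J$, this number is $c_*\nn_{ij}\cdot y<0$. If $j\notin J$, then $t=-\nn_{ij}\cdot y>s$. When $t\le r$, the point $y+2ta_j$ lies in $K_{ij}\cap B_{8r}$, and integration along the segment gives $w_{ij}(y)\le Cs^{1+\al}-t/2$. When $t>r$, we have $w_{ij}(y)\le2\sigma r-t$. In either case $w_{ij}(y)\le-s/4$ for small $s$, and \eqref{affine} gives $\nn_{ij}\cdot A_x(y)<0$.

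We glue the maps $A_x$ by a partition of unity at scale $s$. The result $\Gamma$ sends $\K$ to $\K$ on $B_{4r}$, and $\Gamma-\Psi=O_s$ by \eqref{affine}. Therefore
\[
g_l=(\Phi_l^\F)^{-1}\circ\Gamma\circ\Phi_l^\E
\]
sends $\E$ to $\F$ on $B_{x_l,3r_l}$, and $g_l-\Id=O_s$.

\smallskip
\noindent{\it Step four}: We glue the maps $g_l$. Call a map {\it correct} at a point $x\in\E(i)$ if it takes $x$ into $\F(i)$. The complement of $\bigcup_lB_{x_l,r_l}$ is at positive distance from $\pa\E$. By infiltration, $f_0=\Id$ is correct there if $\de_0$ is small.

Choose $\chi_l\in C_c^\infty(B_{x_l,2r_l};[0,1])$ equal to $1$ on $B_{x_l,r_l}$. For $l=1,2,\dots$ define
\[
f_l=(\Phi_l^\F)^{-1}\circ\big(\chi_l\,\Phi_l^\F\circ g_l+(1-\chi_l)\,\Phi_l^\F\circ f_{l-1}\big)\qquad\text{on }B_{x_l,3r_l}\,,
\]
and $f_l=f_{l-1}$ elsewhere. By induction, $f_l-\Id=O_s$. The map $f_l$ is correct on $B_{x_l,r_l}\setminus\pa\E$. By the convexity of the chambers of $\K_l$, it is also correct wherever $f_{l-1}$ is.

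The last map $f$ of this finite sequence thus sends $\E$ to $\F$ on $\R^n$. It is a diffeomorphism, because $|\nabla f-\Id|\le Cs^\al\le1/2$. The estimates in (i) restate $f-\Id=O_s$. \qed

\subsection{Proof of Theorem \ref{thm main}-(ii)}
We use the idea of \cite[Theorem 3.1]{CLM}: extend and cut off the tangential part of the boundary displacement, and then solve for the normal part. Throughout, $s$ is small depending also on $\mu$ and the $\pi^I$.

We argue by descending induction on $\#I$. Write $S=S_I$ and $\pi=\pi^I$. Assume that $g$ is defined and continuous on $\bd S$, and that for each $J\supsetneq I$ it maps $S_J$ onto $S_J(\F)$, with $g-\Id=O_s$ on $S_J$.

\smallskip
\noindent{\it Step one}: We define the tangential part. In each chart, \eqref{corner} provides coordinates $(t,y)\in[0,\infty)^k\times L$ on $S$. A function $v$ on $\bd S$ is extended in this chart by
\[
\sum_{\emptyset\ne A\subset\{1,\dots,k\}}(-1)^{\#A+1}\,v(t^A,y)\,,
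\]
where $t^A$ is $t$ with the entries in $A$ set to zero. With a fixed partition of unity we obtain a linear extension operator $\mathcal T$. It is bounded for each of the norms $C^0$, $C^1$ and $C^{1,\al}$, where on $\bd S$ we take the maximum of the norms on the $S_J$.

Let $\phi$ be a smooth function with values in $[0,1]$, equal to $1$ on $\bd S$, vanishing at distance at least $\mu$ from $\bd S$, and with $|\nabla\phi|\le C/\mu$. Set
\[
b=\phi\,\pi\,\mathcal T(g-\Id)\,,
\]
with $b=0$ if $\bd S=\emptyset$. The last two assertions of (ii) will hold as soon as $\pi(g-\Id)=b$ on $S$. Also $b=O_s$, because the terms containing derivatives or increments of $\phi\pi$ contribute at most $C(\mu,\pi)s^\al$ to $\|b\|_{C^{1,\al}}$.

\smallskip
\noindent{\it Step two}: We solve for the normal part. Fix a chart such that $B_{x_l,r_l}$ meets $S$, and let $\zeta=\Pi_I\Phi_l^\F$. This is a submersion into the range of $\Pi_I$, and it vanishes on $S_I(\F)=f(S)$. Hence $\zeta=\zeta-\zeta\circ f=O_s$ on $S\cap B_{x_l,3r_l}$.

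It follows that $\ker\nabla\zeta(x)$ is within $Cs^\al$ of $T_xS$. By the definition of $\pi$, the restriction of $\nabla\zeta(x)$ to $\ker\pi_x$ has an inverse bounded by $C$. So, by the implicit function theorem, for $x\in S\cap B_{x_l,2r_l}$ the system
\begin{equation}\label{system}
\zeta(x+h)=0\,,\qquad\pi_xh=b(x)
\end{equation}
has exactly one solution $h=h(x)$ with $|h|\le c$. This solution is $C^1$ in $x$, and $|h|\le Cs^{1+\al}$.

Let $\tau_x$ be the projection onto $T_xS$. Differentiating \eqref{system} along $S$ gives
\[
\nabla\zeta(x+h)\,\nabla^Sh=-\nabla\zeta(x+h)\,\tau_x\,,\qquad\pi_x\nabla^Sh=\nabla^Sb-(\nabla^S\pi)h\,.
\]
The operator on the left has a left inverse which is bounded by $C$ and has $C^{0,\al}$-seminorm at most $C(\pi)$. The right-hand sides are bounded by $Cs^\al$. So $|\nabla^Sh|\le Cs^\al$, and then the right-hand sides have $C^{0,\al}$-seminorm at most $C$. It follows that $[\nabla^Sh]_{C^{0,\al}}\le C+C(\pi)s^\al$. Thus $h=O_s$.

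On $\bd S$, the displacement $g-\Id$ already defined solves \eqref{system}. By uniqueness, $g=\Id+h$ extends $g$ from $\bd S$.

\smallskip
\noindent{\it Step three}: We identify the image. Use the coordinates \eqref{corner} on $S$ through $\Phi_l^\E$, and on $\{\zeta=0\}$ through $\Phi_l^\F$. Call them $t_j$ and $t_j'$, so that $S_I(\F)$ is given by $t_j'\ge0$ for all $j$.

In these coordinates, $g$ is within $C(n)\sigma r_l$ of the identity, and its gradient is within $C(n)\sigma$ of $\Id$. By the inductive assumption, $t_j'\circ g=0$ where $t_j=0$. Hence, on $S\cap B_{x_l,r_l}$, we have $t_j'\circ g>0$ wherever $t_j>0$. For $t_j\le r_l/10$ this follows by integrating in $t_j$, and otherwise it follows from the $C^0$ bound.

So $g(x)\in S_I(\F)$. In particular $g(x)-x$ solves \eqref{system} in every chart containing $x$, and the local definitions agree.

The map $f^{-1}\circ g:S\to S$ is $C^1$-close to the identity, so it is an injective immersion. It takes interior points to interior points, and boundary points to boundary points. The image of the interior is therefore open and closed in the interior. It also meets every component, since the map is close to the identity. Hence $g(S)=S_I(\F)$, and the induction is complete.

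Finally, $\pa\E$ and $\pa\F$ are the disjoint unions of the interiors of their strata. So $g$ is a continuous bijection between these compact sets, and thus a homeomorphism. \qed

\appendix

\section{Proof of Theorem \ref{thm sharp}}\label{appendix}

Decreasing $q$ if necessary, we may assume that $\lambda_q=1+\al_q<2$; in particular, still $q\ge4$. By slicing, the product of a minimizing partition with a Euclidean factor is minimizing. So we may take $n=q-1$, and then $L=\{0\}$. We label the chambers by $1,\dots,q$. Permutations of the labels act on $\R^n$ as symmetries of $\K$.

\smallskip
\noindent{\it Step one}: We show that $\lambda_q$ is one of the $\kappa_l$. We first find a Gaussian eigenfunction $\psi\ne0$ on the single face $K_{13}$, with eigenvalue $\lambda_q$, which is invariant under permutations of $\{4,\dots,q\}$.

Take any eigenfunction $f$ for $\lambda_q$. If it is invariant under all transpositions $(2\,k)$, $k\ge4$, we are done. Otherwise we may assume that it is odd under one of them. Then $|f|\,{\rm sign}((a_2-a_k)\cdot x)$ has mean zero and the same Rayleigh quotient, so it is also an eigenfunction. Let $\psi$ be its average over the permutations of $\{4,\dots,q\}$. Since $f$ is analytic, $\psi>0$ a.e.\ on the set where $a_2\cdot x>a_j\cdot x$ for all $j\ge4$. So $\psi\ne0$.

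Because $\lambda_q<2$, the function $\psi$ is a $\lambda_q$-homogeneous harmonic function satisfying the Neumann condition. Transport it, by the permutations preserving $\{1,2\}$, to functions $v_{1j}$ and $v_{2j}$ for $j\ge3$. Set $v_{12}=0$, and $v_{jk}=0$ for $j,k\ge3$.

The transposition $(j\,k)$ fixes $K_{\{1,j,k\}}$ and $K_{\{2,j,k\}}$ pointwise, and $(1\,2)$ fixes $K_{\{1,2,j\}}$ pointwise. Hence $v$ is compatible. Its restriction to the sphere is an eigenfunction with $\kappa=\lambda_q$. We fix $X\in C_c^\infty(B_2;\R^n)$ with
\begin{equation}\label{mode}
\int_{\pa\K\cap\SS^{n-1}}v\,X^\perp\ne0\,.
\end{equation}

\noindent{\it Step two}: We solve a Dirichlet problem. For small $t>0$, let $\E_t$ minimize $P(\cdot\,;B_2)$ among partitions which agree with $\K_t=(\Id+tX)(\K)$ outside $B_1$. The flux of $a_\E$ through $\pa B_2$ is the same for all competitors. So \eqref{calibration} and comparison with $\K_t$ give
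\[
\int_{\R^n}|\nu-\nn|^2\,dm_t\le Ct^2\,.
\]
Let $\xi\in K_{ij}$ be a unit vector. Then $\xi\cdot\nn_{ik}\le0$ for all $k$, so $\xi\cdot\nu_{ik}\le|\nu-\nn|$ on $\E_t(i,k)$. Slicing along lines parallel to $\xi$, we obtain for open $U$ and $\sigma>0$
\begin{equation}\label{slicing}
\big|\{x\in U\cap\E_t(i):x+\sigma\xi\notin\E_t(i)\}\big|\le\sigma\int_{U+[0,\sigma]\xi}|\nu-\nn|\,dm_t\,.
\end{equation}
With $U=B_2\cap\{\nn_{ij}\cdot x>0\}$ and $\sigma=4$, this gives $|U\cap\E_t(i)|\le Ct$. Hence $\dd(\E_t,\K)\le Ct$. By \eqref{calibration}, $m_t$ then converges weakly in $\R^n$ to $P(\K;\cdot)$. Proposition \ref{prop blowup} applies along a sequence $\e_k=t\to0$, and gives a Jacobi field $u$.

We claim that $u=X^\perp$ on $\pa\K\cap\SS^{n-1}$. Let $\xi$ be a unit vector in the relative interior of $K_{ij}$, and let $B'$ be a small ball centered at $\xi$. For small $\sigma$, let $U=B'\cap\{1-\sigma/2<|x|<1\}$. Then $U+\sigma\xi$ lies outside $B_1$. We divide \eqref{slicing} by $t$, and use Proposition \ref{prop blowup}-(i) and the Cauchy--Schwarz inequality. In the limit,
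\[
\int_{K_{ij}\cap U}\big(u_{ij}(x)-X(x+\sigma\xi)\cdot\nn_{ij}\big)^+\le C\sigma^{3/2}\,.
\]
Dividing by $\sigma$ and letting $\sigma\to0$, we see that the trace of $u_{ij}$ is at most $X\cdot\nn_{ij}$ near $\xi$. Exchanging $i$ and $j$ proves the claim.

By \eqref{mode} and \eqref{Fu}, we now have $F_u(r)=(c+o(1))\,r^{2\al_q}$ as $r\to0$, with $c>0$. Choose $\beta'\in(\al_q,\beta)$ such that $1+\beta'$ is none of the $\kappa_l$. Then choose $r_1<1/2$ with $F_u(r_1/2)>4^{-\beta'}F_u(r_1)$.

By Lemma \ref{lemma no holes} there are full points $z_t\to0$ of $\E_t$. Write $e_*(r)=\exc_*(\E_t;z_t,r)$. For small $t$ in our sequence, Proposition \ref{prop blowup}-(iii) and Lemma \ref{lemma decay} give
\begin{equation}\label{start}
e_*(r_1/2)>2^{-\beta'}e_*(r_1)\,,\qquad\sup_{r\le r_1}e_*(r)\le Ct\,.
\end{equation}

\noindent{\it Step three}: We propagate the first inequality in \eqref{start} to all smaller scales, by a three-annulus argument of the kind used in \cite{SimonIso}. We claim that, at a full point of a $0$-minimizing partition, if $e_*(r)$ is small enough, then
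\[
e_*(r/2)>2^{-\beta'}e_*(r)\qquad\Longrightarrow\qquad e_*(r/4)>2^{-\beta'}e_*(r/2)\,.
\]
If not, we rescale to $r=1$ and blow up a sequence of counterexamples, as in the proof of \eqref{one step}. We obtain a Jacobi field $u'$ for which $\omega(y)=4^{\beta'y}F_{u'}(2^{-y})$ satisfies $\omega(0)\le1\le\omega(1)$ and $\omega(2)\le\omega(1)$. By \eqref{Fu}, $\omega$ is a nonzero sum of nonconstant exponentials with nonnegative coefficients. It is therefore strictly convex, which is a contradiction.

Fix a small $t$ for which \eqref{start} holds. By the claim, $e_*(2^{-j}r_1)\ge c\,2^{-j\beta'}$ for all $j$, with $c>0$. By Lemma \ref{lemma decay}, the blow-up of $\E_t$ at $z_t$ is a simplicial cone $\K^{z_t}$, and $\exc(\E_t,\K^{z_t};z_t,r)\to0$ as $r\to0$. If all the normals $\nu_{ij}$ were $\beta$-H\"older continuous near $z_t$, their limits at $z_t$ would be the normals of $\K^{z_t}$, and we would have $e_*(r)\le Cr^\beta$. This is impossible, since $\beta>\beta'$. So $\E_t-z_t$ is the required partition. \qed

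\end{document}
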